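\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\In}{\operatorname{in}}
\newcommand{\Out}{\operatorname{out}}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\PoA}{\operatorname{PoA}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Shapley Values Are Necessary for Approximate Pure Nash Equilibria in Weighted Congestion Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask which methods for dividing the cost of a resource among its weighted users guarantee $\rho$-approximate pure Nash equilibria. Feldotto et al.~\cite{FGKS} obtain such a guarantee for proportional sharing by comparing it with the Shapley value. We prove a converse that loses nothing in the factor. For every class of cost functions, every anonymous budget-balanced method and every $\rho\ge1$, improvements by a factor above $\rho$ terminate in all games if and only if the cost shares are within a factor $\rho$ of a generalized weighted Shapley value. If the class contains arbitrarily steep functions, as the class of all polynomials does, then the same condition characterizes the mere existence of $\rho$-approximate equilibria, and deciding existence is NP-hard whenever the condition fails. This carries the characterization of Gopalakrishnan, Marden and Wierman from exact to approximate equilibria. For polynomials of a fixed degree $d$ we also determine how much efficiency approximate stability can buy. The best price of anarchy of a scale-invariant method that guarantees $\rho$-approximate equilibria is $\left((1+o(1))\,d/\ln\rho\right)^{d+1}$ for growing $\rho\le d/\ln d$.
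\end{abstract}

\section{Introduction}

When selfish users share resources, the rule that divides the costs decides whether they can settle on an outcome at all. The standard model for this situation is the congestion game of Rosenthal~\cite{Ros}, in which each player selects a set of resources and pays for each of them. In a \emph{weighted} congestion game, the joint cost of a resource depends on the total weight of its users, and a \emph{cost-sharing method} splits this cost among them. The players have settled when they are in a pure Nash equilibrium.

Sharing in proportion to the weights does not guarantee such an equilibrium~\cite{FKS,HK}, whereas sharing according to the Shapley value does~\cite{KR}. Gopalakrishnan, Marden and Wierman~\cite{GMW} proved that there is essentially no other choice: the methods that always have a pure Nash equilibrium are the generalized weighted Shapley values. Their theorem reduces the design of stable methods to a search within one family. In this way Gkatzelis et al.~\cite{GKR} showed that the Shapley value has the best price of anarchy among stable methods. For polynomial cost functions of degree $d$ this is still much worse than the price of anarchy of proportional sharing.

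Exact equilibria are hard to compute~\cite{FPT}, and much of the later work concerns \emph{$\rho$-approximate} equilibria, in which no player can lower her cost by a factor of more than $\rho$. This relaxation admits more methods. Feldotto, Gairing, Kotsialou and Skopalik~\cite{FGKS} give a transparent explanation in the case of proportional sharing. They show that a proportional share and a suitably scaled Shapley value differ by a factor of at most $(d+1)(d+3)/8$, so that equilibria and algorithms for one method carry over to the other.

To our knowledge, no general converse to this argument was known for any $\rho>1$. It was conceivable that approximate stability is also offered by methods that have nothing in common with the Shapley value, and that some of them are far more efficient.

\subsection{Our Contributions}

We consider all methods in which the shares on a resource are non-negative, add up to its joint cost, and depend only on its cost function and on the weights of its users. We assume neither continuity nor monotonicity of the shares, nor linearity in the cost function. Our main result, Theorem~\ref{thm:main}, relates three properties of a method for any $\rho\ge1$.
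\begin{enumerate}\renewcommand{\theenumi}{\alph{enumi}}
\item The shares are within a factor $\rho$ of a generalized weighted Shapley value.
\item In every game, every sequence of improvements by a factor of more than $\rho$ is finite.
\item Every game has a $\rho$-approximate pure Nash equilibrium.
\end{enumerate}
Properties (a) and (b) are equivalent for every class of cost functions. All three are equivalent for every \emph{steep} class, such as all polynomials with non-negative coefficients, all exponential functions or all convex functions. The number $\rho$ is the same throughout. Hence a comparison with a Shapley value, as in~\cite{FGKS}, can always certify the best possible factor. For any smaller factor it is NP-hard to decide whether a game over a steep class has an approximate equilibrium.

Polynomials of a fixed degree $d$ do not form a steep class. For them the theorem characterizes convergence, and we do not know whether existence alone implies (a). We show directly that existence alone limits efficiency (Theorem~\ref{thm:poa}). Every scale-invariant method that guarantees $\rho$-approximate equilibria has a price of anarchy of at least
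\[
\frac{1}{2\rho+1}\left(\frac{d+1}{\ln(2\rho+1)}\right)^{d+1}.
\]
A new method with closed-form shares matches this bound up to an additive constant in the logarithmic term and a factor $O(\rho^2)$. This gives the trade-off between stability and efficiency in the range between the Shapley value and proportional sharing.

\subsection{Further Related Work}

The closest result to ours is that of Gopalakrishnan et al.~\cite{GMW}, which extends a theorem of Chen, Roughgarden and Valiant~\cite{CRV} on network design. It treats $\rho=1$, and in that case it is more general than ours, since it allows shares that depend on the identities of the players and needs no steepness. As in~\cite{GMW}, the Shapley value in our characterization is taken of a \emph{ground function} that may differ from the joint cost. Generalized weighted Shapley values are due to Kalai and Samet~\cite{KS}, and their potentials go back to Hart and Mas-Colell~\cite{HM}. Harks and Klimm~\cite{HK} characterize the cost functions for which proportional sharing guarantees exact equilibria.

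Approximate potential functions are the usual tool for proving that approximate equilibria exist~\cite{CR,HKS,GP}, and Candogan et al.~\cite{COP} study games that are additively close to potential games. These works give sufficient conditions. For proportional sharing and degree $d$, Caragiannis and Fanelli~\cite{CF} show that $d$-approximate equilibria exist. Christodoulou et al.~\cite{CGGPW} construct games without $\tilde\Theta(\sqrt d)$-approximate equilibria and turn non-existence into NP-hardness. Algorithms for approximate equilibria appear in~\cite{CFGS,FGKS,GNS,VS}, while Skopalik and V\"ocking~\cite{SV} prove hardness for general cost functions.

The price of anarchy of proportional sharing is $\left((1+o(1))\,d/\ln d\right)^{d+1}$~\cite{ADGMS}, and that of the Shapley value is $\Theta(d)^{d+1}$~\cite{GKR}. Tight bounds for general methods are studied in~\cite{GKK}.

\section{Our Model}\label{sec:model}

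A weighted congestion game has a finite set $N$ of players and a finite set $E$ of resources. Player $i$ has a weight $w_i>0$ and a strategy set $\CP_i\subseteq 2^E$. Resource $e$ has a coefficient $a_e>0$ and a joint cost function $C_e$ from a class $\CC$, where every $C\in\CC$ satisfies $C(0)=0$ and $C(x)>0$ for $x>0$. In a state $P=(P_i)_{i\in N}$, let $S_e(P)$ be the multiset of the weights of the users of $e$ and let $f_e(P)$ be their sum. The social cost is $SC(P)=\sum_e a_eC_e(f_e(P))$. A game has \emph{degree $d$} if $C_e(x)=x\cdot c_e(x)$ for polynomials $c_e$ of degree at most $d$ with non-negative coefficients.

We treat the members of a multiset $S$ as distinct players when we sum over them or over subsets of $S$. We write $S-w$ for $S$ with one copy of $w$ removed.

\smallskip\noindent\textbf{Cost-sharing methods.} A method $\chi$ assigns a share $\chi_C(w,S)\ge0$ to every $C\in\CC$, every finite multiset $S$ of weights and every $w\in S$, such that $\sum_{w\in S}\chi_C(w,S)=C\left(\sum_{w\in S}w\right)$. The cost of player $i$ is
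\[
X_i(P)=\sum_{e\in P_i}a_e\cdot\chi_{C_e}(w_i,S_e(P)).
\]
The coefficients are only a convenience. In all our constructions they can be chosen rational, scaled to integers, and replaced by copies of the resources.

\smallskip\noindent\textbf{$\rho$-approximate pure Nash equilibrium.} For $\rho\ge1$, a deviation from $P_i$ to $P_i'$ is a \emph{$\rho$-move} if $X_i(P)>\rho\cdot X_i(P_{-i},P_i')$. A state without a $\rho$-move is a \emph{$\rho$-PNE}. A \emph{$\rho$-cycle} is a non-empty sequence of $\rho$-moves that returns to its first state. In a game without a $\rho$-cycle, every sequence of $\rho$-moves is finite.

\smallskip\noindent\textbf{Generalized weighted Shapley values.} Let $W$ be a finite set of weights. A \emph{weight system} $\omega$ on $W$ consists of an ordered partition of $W$ into blocks $W_1,\dots,W_\kappa$ and of a number $\omega_w>0$ for each $w\in W$. A \emph{ground function} $G$ maps multisets over $W$ to real numbers and has $G(\emptyset)=0$. It has a unique expansion $G(S)=\sum_{\emptyset\ne R\subseteq S}\Delta(R)$ into dividends $\Delta(R)$. Let $R^*$ consist of the members of $R$ in the last block that $R$ meets, and let $\omega(R^*)=\sum_{v\in R^*}\omega_v$. The value of a member $i$ of $S$ with weight $w$ is
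\[
\Sh^\omega_G(w,S)=\sum_{R\subseteq S:\ i\in R^*}\frac{\omega_w}{\omega(R^*)}\cdot\Delta(R).
\]
These values add up to $G(S)$. With a single block and equal numbers $\omega_w$ they are the ordinary Shapley values.

\smallskip\noindent\textbf{$\rho$-Shapley methods.} A method is \emph{$\rho$-Shapley on $W$} if there are one weight system $\omega$ on $W$ and, for each $C\in\CC$, a ground function $G_C$ such that
\begin{equation}\label{eq:close}
\chi_C(w,S)\ \le\ \Sh^\omega_{G_C}(w,S)\ \le\ \rho\cdot\chi_C(w,S)
\end{equation}
for all multisets $S$ over $W$ and all $w\in S$. Summing over $S$ shows that $G_C$ lies between the joint cost and $\rho$ times the joint cost. In these terms, the comparison in~\cite{FGKS} says that proportional sharing is $\frac{(d+1)(d+3)}{8}$-Shapley for degree $d$, with $G_C=\frac{d+3}{4}\,C$.

\smallskip\noindent\textbf{Steep classes.} The class $\CC$ is \emph{steep} if for all $v,w>0$ and every $M$ there is a $C\in\CC$ with $C(v+w)>M\cdot(C(v)+C(w))$. Every class that contains monomials of unbounded degree is steep. So is every class that contains $xe^{\beta x}$ for all $\beta>0$.

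\section{Approach and Outline}

We first look at a single resource. A separation argument in Section~\ref{sec:properties} shows that a method that is not $\rho$-Shapley has a \emph{pump}. This is a list of closed sequences of arrivals and departures in which, for each weight that moves, the shares paid just before departures exceed $\rho$ times the shares paid just after arrivals.

A pump is profitable only in total, while in a $\rho$-cycle every single move has to gain a factor $\rho$. We therefore let a player with weight $w$ perform all departures and all arrivals of that weight at once, on different resources. She should not keep a resource during a move, because its cost would count on both sides and reduce her gain. So all her stays must last equally long, although the pump may require one stay to be nested inside another. We resolve this by running the pump on many time scales simultaneously, with players who move at different speeds. The construction is modelled on the standard F{\o}lner sets of the affine group. It fails only on the fastest and slowest scales, and we make these so cheap that the other players can push them along at negligible cost.

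A game with a $\rho$-cycle may still have equilibria away from the cycle. For steep classes we remove them with \emph{locks}, resources that are almost free for one user and very expensive for two, as used by Skopalik and V\"ocking~\cite{SV}. Here the method decides who pays for a lock, and the construction has to adapt to that choice. Section~\ref{sec:main} combines these steps, and Section~\ref{sec:poa} treats the price of anarchy. The proofs of the lemmas are in the appendix.

\section{Shapley and Potential Properties}\label{sec:properties}

In this section and the next we fix $\rho\ge1$, a class $\CC$, a method $\chi$ and a finite set $W$ of weights. All games have their weights in $W$, with any number of players of each weight. The first proposition is the known description of Shapley values by potentials~\cite{HM,GMW}.

\begin{proposition}\label{prop:potential}
Let $\omega$ be a weight system. Numbers $\psi(w,S)$ are the values $\Sh^\omega_G(w,S)$ of some ground function $G$ if and only if there are functions $\phi_1,\dots,\phi_\kappa$ on multisets such that $\phi_k(S)$ depends only on the members of $S$ in $W_1\cup\dots\cup W_k$ and
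\[
\psi(w,S)=\omega_w\cdot\left(\phi_k(S)-\phi_k(S-w)\right)\qquad\text{for all } w\in W_k \text{ and } S\ni w.
\]
\end{proposition}

It yields the easy direction of our characterization.

\begin{corollary}\label{cor:sufficient}
If $\chi$ is $\rho$-Shapley on $W$, then no game has a $\rho$-cycle.
\end{corollary}

We now describe the obstruction to~\eqref{eq:close}. Let $\emptyset\ne A\subseteq W$. An \emph{$A$-tour} consists of a function $C\in\CC$ and a finite sequence of multisets over $W$ that ends where it starts, in which each step adds or removes one member with a weight in $A$. The \emph{share of a step} between $S-w$ and $S$ is $\chi_C(w,S)$, in either direction. For a finite list of $A$-tours, let $\In_w$ be the total share of the steps that add a member of weight $w$, and let $\Out_w$ be the total share of the steps that remove one. The list is a \emph{$\rho$-pump} if
\[
\Out_w>\rho\cdot\In_w\qquad\text{for all } w\in A .
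\]

\begin{lemma}\label{lem:duality}
If there is no $\rho$-pump for any $A$, then $\chi$ is $\rho$-Shapley on $W$.
\end{lemma}

\section{Characterizing Approximately Stable Methods}\label{sec:main}

\begin{theorem}\label{thm:main}
Consider the following statements.
\begin{enumerate}\renewcommand{\theenumi}{\alph{enumi}}
\item The method $\chi$ is $\rho$-Shapley on $W$.
\item No game has a $\rho$-cycle.
\item Every game has a $\rho$-PNE.
\end{enumerate}
Statements (a) and (b) are equivalent and imply (c). If $\CC$ is steep, then all three are equivalent.
\end{theorem}

\begin{proof}
Corollary~\ref{cor:sufficient} shows that (a) implies (b), and (b) implies (c) because games are finite. If (a) fails, then Lemma~\ref{lem:duality} provides a $\rho$-pump. The central step turns the pump into a game, which shows that (b) fails too.

\begin{lemma}\label{lem:cycle}
If there is a $\rho$-pump, then some game has a $\rho$-cycle.
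\end{lemma}

Now let $\CC$ be steep and assume (c). For $v,w\in W$ we write $v\to w$ if for every $M$ there is a $C\in\CC$ with
\[
\chi_C(w,\{v,w\})>M\cdot(C(v)+C(w)).
\]
In that case, for any $M,\varepsilon>0$, a suitable function and coefficient give a resource on which a player of weight $v$ or $w$ pays at most $\varepsilon$ when alone, while the player of weight $w$ pays at least $M$ when both are present. We call it a \emph{lock} with \emph{base cost} at most $\varepsilon$ and \emph{penalty} at least $M$. The next lemma shows that locks are available in a consistent direction.

\begin{lemma}\label{lem:order}
If $\CC$ is steep and every game has a $\rho$-PNE, then $W$ has a linear order in which $v\to w$ whenever $v$ precedes or equals $w$.
\end{lemma}

With such an order we can make all states outside a given cycle unstable.

\begin{lemma}\label{lem:locks}
If $W$ has such an order and some game has a $\rho$-cycle, then some game has no $\rho$-PNE.
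\end{lemma}

By Lemmas~\ref{lem:order} and~\ref{lem:locks}, (c) implies (b). This completes the proof of Theorem~\ref{thm:main}.
\end{proof}

Each game uses only finitely many weights. For a steep class, a method therefore guarantees a $\rho$-PNE for arbitrary weights if and only if it is $\rho$-Shapley on every finite set of weights. The characterization also marks the point at which the existence question becomes hard.

\begin{corollary}\label{cor:np}
Let $\CC$ be steep. If $\chi$ is not $\rho$-Shapley on $W$, then it is NP-hard to decide whether a game has a $\rho$-PNE, even if all functions and coefficients come from a fixed finite list.
\end{corollary}

\section{The Price of Anarchy of Approximately Stable Methods}\label{sec:poa}

We turn to games of a fixed degree $d\ge1$ with arbitrary weights and write $D=d+1$. Let $\PoA_d(\chi)$ be the supremum of $SC(P)/SC(P^*)$ over all such games, where $P$ is an exact pure Nash equilibrium and $P^*$ minimizes the social cost. We call $\chi$ \emph{scale-invariant} if it does not depend on the unit of weight, in the sense that $\chi_C(tw,tS)=t^D\chi_C(w,S)$ for $C(x)=x^D$ and all $t>0$.

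\begin{theorem}\label{thm:poa}
Let $\rho\ge1$.
\begin{enumerate}\renewcommand{\theenumi}{\alph{enumi}}
\item If $\chi$ is scale-invariant and every game of degree $d$ has a $\rho$-PNE, then
\[
\PoA_d(\chi)\ \ge\ \left((2\rho+1)^{1/D}-1\right)^{-D}\ \ge\ \frac{1}{2\rho+1}\left(\frac{D}{\ln(2\rho+1)}\right)^{D}.
\]
\item If $6<\rho\le D/\ln D$, then there is a scale-invariant method $\chi$ under which every game of degree $d$ has a $\rho$-PNE and
\[
\PoA_d(\chi)\ \le\ 3\rho\left(\frac{D}{\ln(\rho/3-1)}\right)^{D}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
For (a) we only use the joint cost $x^D$. We say that $\chi$ \emph{overcharges at ratio $r$} if there are a weight $w$ and a group of players with equal weights and total weight $y\ge w/r$ such that a player of weight $w$ who joins the group has a share of more than $y^D$. A method that overcharges is inefficient, and a method that does not is unstable.

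\begin{lemma}\label{lem:tree}
If $\chi$ is scale-invariant and overcharges at ratio $r$, then $\PoA_d(\chi)\ge r^{-D}$.
\end{lemma}

\begin{lemma}\label{lem:ring}
Let $0<r<1$ and $(1+r)^D>2\rho+1$. If $\chi$ does not overcharge at ratio $r$, then some game of degree $d$ has no $\rho$-PNE.
\end{lemma}

Let $r_0=(2\rho+1)^{1/D}-1$. The first inequality in (a) is trivial if $r_0\ge1$. Otherwise it follows from the two lemmas by letting $r$ decrease to $r_0$. The second inequality follows from $e^x-1\le xe^x$ with $x=\ln(2\rho+1)/D$.

For (b) we mix proportional shares with marginal costs. Fix $\sigma\ge1$ and consider the joint cost $x^k$ with $k\ge1$. For users with weights $w_j$ and total weight $f$, let
\[
x_j=\frac{w_j}{f},\qquad m_j=1-(1-x_j)^k,\qquad M=\sum_j m_j .
\]
The method $\chi^\sigma$ charges user $j$ the amount
\begin{equation}\label{eq:method}
f^k\cdot\frac{\sigma x_j+m_j}{\sigma+M}.
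\end{equation}
These amounts add up to $f^k$ and are scale-invariant. We extend the method linearly to polynomials.

\begin{lemma}\label{lem:stable}
The method $\chi^\sigma$ is $(\sigma+3)$-Shapley on every finite set of weights.
\end{lemma}

\begin{lemma}\label{lem:smooth}
If $3<\sigma\le D/\ln D$, then $\PoA_d(\chi^\sigma)\le\frac{8\sigma}{3}\left(\frac{D}{\ln(\sigma/3)}\right)^D$.
\end{lemma}

Part (b) follows with $\sigma=\rho-3$ and Corollary~\ref{cor:sufficient}.
\end{proof}

For $\rho\to\infty$ with $\rho\le D/\ln D$, both bounds are $\left((1+o(1))\,d/\ln\rho\right)^{d+1}$. Lemma~\ref{lem:smooth} is proved by a smoothness argument, so its bound also holds for mixed and coarse correlated equilibria~\cite{Rou}, which always exist.

\begin{thebibliography}{99}\small
\bibitem{ADGMS} S.~Aland, D.~Dumrauf, M.~Gairing, B.~Monien, F.~Schoppmann. Exact price of anarchy for polynomial congestion games. \emph{SIAM J. Comput.} 40(5), 2011.
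\bibitem{BGR} K.~Bhawalkar, M.~Gairing, T.~Roughgarden. Weighted congestion games: the price of anarchy, universal worst-case examples, and tightness. \emph{ACM Trans. Econ. Comput.} 2(4), 2014.
\bibitem{COP} O.~Candogan, A.~Ozdaglar, P.~Parrilo. Dynamics in near-potential games. \emph{Games Econ. Behav.} 82, 2013.
\bibitem{CF} I.~Caragiannis, A.~Fanelli. On approximate pure Nash equilibria in weighted congestion games with polynomial latencies. \emph{J. Comput. Syst. Sci.} 117, 2021.
\bibitem{CFGS} I.~Caragiannis, A.~Fanelli, N.~Gravin, A.~Skopalik. Approximate pure Nash equilibria in weighted congestion games: existence, efficient computation, and structure. \emph{ACM Trans. Econ. Comput.} 3(1), 2015.
\bibitem{CR} H.-L.~Chen, T.~Roughgarden. Network design with weighted players. \emph{Theory Comput. Syst.} 45(2), 2009.
\bibitem{CRV} H.-L.~Chen, T.~Roughgarden, G.~Valiant. Designing network protocols for good equilibria. \emph{SIAM J. Comput.} 39(5), 2010.
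\bibitem{CGGPW} G.~Christodoulou, M.~Gairing, Y.~Giannakopoulos, D.~Po\c{c}as, C.~Waldmann. Existence and complexity of approximate equilibria in weighted congestion games. In \emph{ICALP}, 2020.
\bibitem{FPT} A.~Fabrikant, C.~Papadimitriou, K.~Talwar. The complexity of pure Nash equilibria. In \emph{STOC}, 2004.
\bibitem{FGKS} M.~Feldotto, M.~Gairing, G.~Kotsialou, A.~Skopalik. Computing approximate pure Nash equilibria in Shapley value weighted congestion games. In \emph{WINE}, 2017.
\bibitem{FKS} D.~Fotakis, S.~Kontogiannis, P.~Spirakis. Selfish unsplittable flows. \emph{Theor. Comput. Sci.} 348, 2005.
\bibitem{GKK} M.~Gairing, K.~Kollias, G.~Kotsialou. Tight bounds for cost-sharing in weighted congestion games. In \emph{ICALP}, 2015.
\bibitem{GNS} Y.~Giannakopoulos, G.~Noarov, A.~S.~Schulz. Computing approximate equilibria in weighted congestion games via best-responses. \emph{Math. Oper. Res.} 47(1), 2022.
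\bibitem{GP} Y.~Giannakopoulos, D.~Po\c{c}as. A unifying approximate potential for weighted congestion games. In \emph{SAGT}, 2020.
\bibitem{GKR} V.~Gkatzelis, K.~Kollias, T.~Roughgarden. Optimal cost-sharing in weighted congestion games. In \emph{WINE}, 2014.
\bibitem{GMW} R.~Gopalakrishnan, J.~R.~Marden, A.~Wierman. Potential games are necessary to ensure pure Nash equilibria in cost sharing games. \emph{Math. Oper. Res.} 39(4), 2014.
\bibitem{HKS} C.~Hansknecht, M.~Klimm, A.~Skopalik. Approximate pure Nash equilibria in weighted congestion games. In \emph{APPROX}, 2014.
\bibitem{HK} T.~Harks, M.~Klimm. On the existence of pure Nash equilibria in weighted congestion games. \emph{Math. Oper. Res.} 37(3), 2012.
\bibitem{HM} S.~Hart, A.~Mas-Colell. Potential, value, and consistency. \emph{Econometrica} 57(3), 1989.
\bibitem{KS} E.~Kalai, D.~Samet. On weighted Shapley values. \emph{Int. J. Game Theory} 16(3), 1987.
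\bibitem{KR} K.~Kollias, T.~Roughgarden. Restoring pure equilibria to weighted congestion games. \emph{ACM Trans. Econ. Comput.} 3(4), 2015.
\bibitem{VS} V.~Ravindran Vijayalakshmi, A.~Skopalik. Improving approximate pure Nash equilibria in congestion games. In \emph{WINE}, 2020.
\bibitem{Roc} J.-C.~Rochet. A necessary and sufficient condition for rationalizability in a quasi-linear context. \emph{J. Math. Econ.} 16(2), 1987.
\bibitem{Ros} R.~W.~Rosenthal. A class of games possessing pure-strategy Nash equilibria. \emph{Int. J. Game Theory} 2(1), 1973.
\bibitem{Rou} T.~Roughgarden. Intrinsic robustness of the price of anarchy. \emph{J. ACM} 62(5), 2015.
\bibitem{SV} A.~Skopalik, B.~V\"ocking. Inapproximability of pure Nash equilibria. In \emph{STOC}, 2008.
\end{thebibliography}

\newpage
\appendix
\section*{Appendix}

\section{Proofs for the Properties in Section~\ref{sec:properties}}

\begin{proof}[Proof of Proposition~\ref{prop:potential}]
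Given $G$ with dividends $\Delta$, let $\phi_k(S)$ be the sum of $\Delta(R)/\omega(R^*)$ over the non-empty $R\subseteq S$ whose last block is $W_k$. This sum ignores members of later blocks. Removing a member $i$ of weight $w\in W_k$ deletes exactly the terms with $i\in R^*$. Thus $\omega_w(\phi_k(S)-\phi_k(S-w))=\Sh^\omega_G(w,S)$.

Conversely, write $\phi_k(S)=\sum_{R\subseteq S}b_k(R)$ by M\"obius inversion. Since $\phi_k$ ignores later blocks, $b_k(R)=0$ whenever $R$ meets one of them. For a member $i$ of weight $w\in W_k$ we get
\[
\phi_k(S)-\phi_k(S-w)=\sum_{R\subseteq S:\ i\in R^*}b_k(R).
\]
So $\psi=\Sh^\omega_G$ for the ground function with dividends $\Delta(R)=\omega(R^*)\,b_k(R)$, where $W_k$ is the last block of $R$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sufficient}]
Let $\phi_{C,k}$ be the functions that Proposition~\ref{prop:potential} gives for $G_C$, and let $\Phi_k(P)=\sum_e a_e\phi_{C_e,k}(S_e(P))$. Let $Y_i(P)$ be the cost of player $i$ when each share is replaced by its Shapley value in~\eqref{eq:close}. If player $i$ with $w_i\in W_k$ makes a $\rho$-move from $P$ to $P'$, then
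\[
Y_i(P)\ge X_i(P)>\rho\cdot X_i(P')\ge Y_i(P').
\]
The move leaves $\Phi_1,\dots,\Phi_{k-1}$ unchanged and changes $\Phi_k$ by $(Y_i(P')-Y_i(P))/\omega_{w_i}<0$. Hence $(\Phi_1,\dots,\Phi_\kappa)$ decreases lexicographically with every $\rho$-move.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:duality}]
We construct the blocks one after the other. Suppose that $W_1,\dots,W_{k-1}$ are defined and that the set $A$ of remaining weights is not empty. Each $A$-tour has a vector $(\Out_w-\rho\In_w)_{w\in A}$. The convex cone generated by these vectors contains no strictly positive vector, since otherwise a combination with rational, and hence with integer, coefficients would be a $\rho$-pump. We separate the cone from the open positive orthant and obtain a non-zero vector $\lambda\in\mathbb{R}^A_{\ge0}$ such that every $A$-tour satisfies
\begin{equation}\label{eq:sep}
\sum_{w\in A}\lambda_w\left(\rho\In_w-\Out_w\right)\ge0 .
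\end{equation}

We now use the shortest-path construction known from cyclic monotonicity~\cite{Roc}. Fix $C\in\CC$ and form a directed graph on the multisets over $W$. For $w\in A$ and $S\ni w$ it has an arc from $S-w$ to $S$ of length $\rho\lambda_w\chi_C(w,S)$ and a reverse arc of length $-\lambda_w\chi_C(w,S)$. By~\eqref{eq:sep}, no closed walk has negative length. Let $S^0$ consist of the members of $S$ with weights outside $A$, and let $\phi_{C,k}(S)$ be the infimum of the lengths of the walks from $S^0$ to $S$. It is finite, because such walks exist and can all be closed by one fixed walk back to $S^0$. The two arcs between $S-w$ and $S$ give
\begin{equation}\label{eq:sandwich}
\lambda_w\chi_C(w,S)\le\phi_{C,k}(S)-\phi_{C,k}(S-w)\le\rho\lambda_w\chi_C(w,S)\qquad(w\in A).
\end{equation}

Let $W_k=\{w\in A:\lambda_w>0\}$, which is not empty, and let $\omega_w=1/\lambda_w$ for $w\in W_k$. These choices do not depend on $C$. For $w\in A\setminus W_k$, \eqref{eq:sandwich} says that $\phi_{C,k}$ ignores members of weight $w$. We continue until all weights are in a block. Then Proposition~\ref{prop:potential} and~\eqref{eq:sandwich} give~\eqref{eq:close}.
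\end{proof}

\section{Proofs for the Characterization in Section~\ref{sec:main}}

\begin{proof}[Proof of Lemma~\ref{lem:cycle}]
Consider a $\rho$-pump that consists of $A$-tours.

\smallskip\noindent\emph{Visits.}
The members with weights outside $A$ are the same throughout a tour, and we call them its \emph{base}. We replace each tour by one that starts at the base, adds the other members of the first multiset, runs through the old tour many times, and removes these members again. The new first and last steps contribute a fixed amount. With a large enough number of repetitions, the same for all tours, we therefore still have a $\rho$-pump.

In each tour we match every removal with an earlier unmatched addition of the same weight. A matched pair is a \emph{visit} $z$. It has a weight $w(z)$, and its two steps have shares $\In(z)$ and $\Out(z)$. Thus $\In_w$ and $\Out_w$ are sums over the visits of weight $w$.

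We give the steps of each tour strictly increasing non-negative integer times such that each visit $z$ starts at a time $u(z)$ and ends at time $u(z)+2^{p(z)}$ for an integer $p(z)\ge0$. To do so, we go through the steps in order and postpone each removal until the length of its visit is a power of two. Fix an integer $p\ge1$ such that all times are smaller than $2^p$ and no multiset in a tour has more than $p$ members outside the base. In particular $p(z)<p$. Finally, fix $\theta>1$ and $\delta>0$ with
\begin{equation}\label{eq:slack}
\theta^{-p}\Out_w>\rho\left(\theta^{p}\In_w+\delta\right)\qquad\text{for all } w\in A .
\end{equation}

\smallskip\noindent\emph{Players and schedule.}
Let $H\ge p$ be a large integer and let $T=2^{2H+p+1}$. For each $w\in A$, each \emph{level} $\ell\in\{0,\dots,2H+p\}$ and each $t\in\Z_T$ we will define a strategy $Q(w,\ell,t)$. For each $w$, each $\ell$ and each residue modulo $2^\ell$ there is a player of weight $w$ who owns the strategies $Q(w,\ell,t)$ with $t$ in that residue class. Levels with $p\le\ell\le2H$ are \emph{inner}, and the other $2p$ levels are \emph{outer}.

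The schedule is periodic and has rounds $t\in\Z_T$. In round $t$, for every pair $(w,\ell)$, the owner of $Q(w,\ell,t)$ moves to it from $Q(w,\ell,t-2^\ell)$. Within a round the players move one at a time, and those of outer levels move first. So $Q(w,\ell,t)$ is adopted in round $t$ and dropped in round $t+2^\ell$. It remains to choose the resources so that every move of the schedule is a $\rho$-move.

\smallskip\noindent\emph{Main resources.}
For each tour, each \emph{scale} $h\in\{0,\dots,2H\}$ and each offset $\tau\in\Z_T$ there is a resource with the function of the tour and with coefficient
\[
\mu_h=\theta^{-|h-H|}.
\]
The base of the tour is placed on it by additional players who have a single strategy. For each visit $z$ of the tour, we put the resource into the strategy
\[
Q\left(w(z),\ h+p(z),\ \tau+2^hu(z)\right).
\]
This strategy is adopted in round $\tau+2^hu(z)$ and dropped in round $\tau+2^h(u(z)+2^{p(z)})$. A step of the tour with time $u$ is therefore carried out in round $\tau+2^hu$. These rounds are distinct modulo $T$, because $2^{h+p}<T$. Visits that overlap belong to different players, since a player holds one strategy at a time. Hence the users of the resource run through the multisets of the tour, with at most one step per round. The player who carries out $z$ pays $\mu_h\In(z)$ for the resource just after she enters and $\mu_h\Out(z)$ just before she leaves.

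A strategy $Q(w,\ell,t)$ contains exactly one main resource for each visit $z$ of weight $w$ with $0\le\ell-p(z)\le2H$, and the scale of this resource is $\ell-p(z)$. If $\ell$ is inner, then all visits of weight $w$ occur, with coefficients between $\theta^{-p}\mu_\ell$ and $\theta^p\mu_\ell$. On main resources, a player of weight $w$ and inner level $\ell$ thus pays
\begin{equation}\label{eq:inner}
\text{at least }\mu_\ell\,\theta^{-p}\Out_w\text{ before her move and at most }\mu_\ell\,\theta^{p}\In_w\text{ after it.}
\end{equation}
If $\ell$ is outer, then only scales $h<p$ or $h>2H-p$ occur. After her move, a player of an outer level pays at most
\[
\eta=\theta^{p-H}\Big(1+\sum_{w\in A}\In_w\Big)
\]
on main resources. Note that $\eta\to0$ as $H\to\infty$.

\smallskip\noindent\emph{Auxiliary resources.}
Since $\Out_w>\rho\In_w$, each $w\in A$ has a visit $z_w$ of weight $w$ with $\Out(z_w)>\rho\In(z_w)$. Fix $K>0$, independent of $H$, such that
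\begin{equation}\label{eq:push}
K\Out(z_w)>\rho\left(1+K\In(z_w)\right)\qquad\text{for all } w\in A.
\end{equation}
Each strategy $Q(w,\ell,t)$ of an outer level receives a new resource with coefficient $K\eta$ and with the function and the base of the tour of $z_w$. Let $v_1,\dots,v_a$ be the weights of the other members outside the base when $z_w$ starts, and let $v_1',\dots,v_b'$ be those when $z_w$ ends. Here $a,b\le p$. We also put the new resource into the strategies
\[
Q\left(v_j,\,H+j,\,t-2^{H+j}\right)\ \ (j\le a)\qquad\text{and}\qquad Q\left(v_j',\,H+j,\,t+2^\ell-1\right)\ \ (j\le b),
\]
all of which have inner levels. The strategies of the first group are dropped in round $t$, and those of the second group are adopted in round $t+2^\ell-1$. Recall that outer players move first, and note that $2^\ell+2^{H+j}\le T$. So when $Q(w,\ell,t)$ is adopted, all strategies of the first group are in use and none of the second. When it is dropped, the opposite holds. Its owner pays $K\eta\In(z_w)$ for the resource after entering and $K\eta\Out(z_w)$ before leaving.

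A move of an outer player of weight $w$ therefore lowers her cost from at least $K\eta\Out(z_w)$ to at most $\eta+K\eta\In(z_w)$. By~\eqref{eq:push} it is a $\rho$-move.

An inner strategy contains at most two auxiliary resources for each weight in $A$ and each outer level, and so at most $4p|A|$ in total. The users of an auxiliary resource form one of finitely many multisets that do not depend on $H$. Hence an inner player pays at most $K'\eta$ on auxiliary resources, for a constant $K'$ independent of $H$. Only the levels $\ell\in\{H+1,\dots,H+p\}$ are affected, and they have $\mu_\ell\ge\theta^{-p}$. We choose $H$ so large that $K'\eta\le\delta\theta^{-p}$. By~\eqref{eq:inner}, a move of an inner player then lowers her cost from at least $\mu_\ell\theta^{-p}\Out_w$ to at most $\mu_\ell(\theta^p\In_w+\delta)$. By~\eqref{eq:slack} it is a $\rho$-move. One period of the schedule is a $\rho$-cycle.
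\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:order}]
Of two users, one pays at least half of the joint cost. Steepness thus gives $v\to w$ or $w\to v$ for all $v,w\in W$, and in particular $w\to w$. Write $v\Rightarrow w$ if $v\to w$ holds and $w\to v$ does not. If $\Rightarrow$ is acyclic, we take a linear order that extends it. When $v$ precedes $w$ in this order, $w\Rightarrow v$ fails, and therefore $v\to w$.

Suppose instead that $w_1\Rightarrow w_2\Rightarrow\dots\Rightarrow w_k\Rightarrow w_1$, with indices taken modulo $k$. Since $w_{i+1}\to w_i$ fails, there is an $M_0\ge1$ with
\[
\chi_C(w_i,\{w_i,w_{i+1}\})\le M_0\left(C(w_i)+C(w_{i+1})\right)\qquad\text{for all $i$ and all } C\in\CC.
\]
For each $i$, take two locks $e_{i,0}$ and $e_{i,1}$ for the weights $w_i$ and $w_{i+1}$, with base cost at most $\varepsilon$ and penalty at least $1$ for $w_{i+1}$. The player of weight $w_i$ never pays more than $2M_0\varepsilon$ on such a lock.

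Player $i$ has weight $w_i$ and chooses a bit $b_i$. For $i\ne1$ she uses $e_{i,b_i}$ and $e_{i-1,1-b_i}$, and player $1$ uses $e_{1,b_1}$ and $e_{k,b_1}$. A state in which no lock is shared would satisfy $b_1=b_2=\dots=b_k\ne b_1$. So in every state some player $i$ shares a lock with player $i-1$ and pays at least $1$. After changing her bit she pays at most $(1+2M_0)\varepsilon$. For small $\varepsilon$ this game has no $\rho$-PNE, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:locks}]
We run through the $\rho$-cycle three times and obtain states $P^t$, $t\in\Z_T$, where a $\rho$-move of a player $i_t$ leads from $P^t$ to $P^{t+1}$. Players who never move keep only the strategy they use. We number the others $1,\dots,n$ according to the order of their weights, so that $w_i\to w_j$ for $i<j$. Let $\varepsilon>0$ be so small that each move of the cycle remains a $\rho$-move if the cost after it is raised by $\varepsilon$. Let $B$ bound all player costs in all states of the game.

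Cutting the circle $\Z_T$ between $t$ and $t+1$ whenever $i_t=i$ divides it into the \emph{arcs} of player $i$. Her strategy is constant on each arc, and each arc has at most $T/3$ positions. Arcs that intersect pairwise have a common position. Indeed, they all meet one fixed arc and so cover at most $T-2$ positions. They are therefore intervals of a path, and pairwise intersecting intervals have a common point.

In the new game, player $i$ has one strategy for each of her arcs. It consists of the resources she uses on that arc and of some locks. For all $i<j$, each arc $I$ of $i$ and each arc $J$ of $j$ with $I\cap J=\emptyset$, there is a lock that belongs to these two strategies only and penalizes $j$. All base costs are so small that they add up to at most $\varepsilon$. We fix the locks for $j=n,n-1,\dots,2$ in this order. When $j$ is treated, her locks with later players are already fixed, and we let $B_j$ bound what she can pay on them. Each of her locks with an earlier player gets a penalty of more than $\rho(B+B_j+\varepsilon)$.

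Consider any state, given by arcs $I_1,\dots,I_n$. Suppose first that two of the arcs are disjoint. Let $j$ be the smallest index such that $I_j$ is disjoint from an earlier arc. Then $j$ pays more than $\rho(B+B_j+\varepsilon)$. The arcs $I_1,\dots,I_{j-1}$ have a common position. If $j$ changes to her arc through this position, she shares no lock with an earlier player and pays at most $B+B_j+\varepsilon$. This is a $\rho$-move.

Otherwise all arcs contain a common position $t$, and the original resources are used as in $P^t$. If player $i_t$ changes to her next arc, then all arcs contain $t+1$, the original resources are used as in $P^{t+1}$, and no lock is shared. By the choice of $\varepsilon$ this is a $\rho$-move. So no state is a $\rho$-PNE.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:np}]
By Theorem~\ref{thm:main}, some game has no $\rho$-PNE. Let $\mathcal{G}_0$ be such a game with the fewest players. Pick a player, called the \emph{owner}, and let $w$ be her weight. The game without her has a $\rho$-PNE $P^0$. We add to all her strategies a private resource whose cost $\varepsilon>0$ is so small that there is still no $\rho$-PNE. Let $B\ge\varepsilon$ bound her cost in all states. Since $\CC$ is steep, there is a lock for two players of weight $w$ with base cost at most $\varepsilon$ and with a penalty of more than $\rho B$ for both.

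We reduce from 3-SAT. Each variable is a player of weight $w$ with one strategy for each truth value, and each clause has its own copy of $\mathcal{G}_0$. For each literal of a clause we add a lock. This lock alone forms a new \emph{exit} strategy of the owner in that copy, and it also belongs to the strategy of the variable player that makes the literal false. We add private copies of the lock so that both strategies of a variable player contain the same number of locks.

Given a satisfying assignment, let each owner take the exit of a true literal and let the other players of her copy play $P^0$. No lock is shared, so neither an owner nor a variable player can lower her cost. This state is a $\rho$-PNE. Conversely, consider a state in which the variable players falsify a clause. If its owner uses an exit, she pays more than $\rho B$ and has a $\rho$-move. If she does not, her copy is in a state of $\mathcal{G}_0$, and some player has a $\rho$-move.
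\end{proof}

\section{Proofs for the Price of Anarchy in Section~\ref{sec:poa}}

\begin{proof}[Proof of Lemma~\ref{lem:tree}]
We use a tree construction of the kind found in~\cite{BGR,GKR}. By scale invariance we may assume that the overcharged player has weight $1$. Let the group consist of $m$ players of weight $v$, so that $y=mv\ge1/r$.

The resources are the nodes of a complete $m$-ary tree with depths $0,\dots,h$. A node of depth $j$ has joint cost $x^D$ and coefficient $m^{-j}(mv^j)^{-D}$, and it is the home of $m$ players of weight $v^j$. Each player may use her home. For $j<h$, each of the $m$ players may instead use one child of her home, a different child for each player.

If all players are at home, a player of depth $j$ pays $m^{-j-1}$. On her child she would join $m$ players of weight $v^{j+1}$. By scale invariance her share would exceed $(mv^{j+1})^D$, so she would pay more than $m^{-j-1}$. This state is thus an equilibrium, and its social cost is $h+1$.

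Now let all players of depth less than $h$ use their child. The root is empty, each depth $1,\dots,h-1$ contributes $y^{-D}\le r^D$ to the social cost, and depth $h$ contributes $(1+1/y)^D\le(1+r)^D$. The claim follows as $h\to\infty$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ring}]
We build a ring in which every player runs away from her predecessor. The weights grow along the ring, and it is closed by letting one heavy player act on many light ones, an interaction also used in~\cite{CGGPW}. All resources have joint cost $x^D$. Let $\Lambda=(1+r)^D$. Since $\Lambda-1>2\rho$, there are $\gamma>1$ and $\delta>0$ with
\begin{equation}\label{eq:gain}
(\Lambda-1)(1+\delta)^{-D}>\rho(1+\gamma).
\end{equation}
For a large even integer $L$, let
\[
w=r^{-L},\qquad y_0=\lceil w/r\rceil,\qquad y_1=\lfloor(1+\delta)w/r\rfloor,\qquad k=y_1-y_0 .
\]
As $L$ grows, $y_1/k$ tends to $(1+\delta)/\delta$. We fix $L\ge2$ such that $k\ge1$ and $y_1/k\le\gamma^{L+1}$.

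There are $k$ \emph{light} players of weight $1$ and players $j=1,\dots,L$ of weight $r^{-j}$. Each of them chooses one of two sides. A \emph{link of size $s$} between two players of weights $ry$ and $y$ consists of one resource per side with coefficient $s/y^D$, and each of the two players uses the resource of her side. Since $\chi$ does not overcharge, the lighter player always pays at most $s$ on the link. The heavier player pays $s$ if the sides differ and at least $(\Lambda-1)s$ if they agree. Each light player has a link of size $\gamma/k$ with player $1$. For $j<L$, player $j$ has a link of size $\gamma^{j+1}$ with player $j+1$.

In addition, each side has a \emph{common} resource with coefficient $y_1^{1-D}/k$. It is used by $y_0$ players of weight $1$ who have no other strategy, by the light players on that side, and by player $L$ if she is on that side. The number $y$ of its users of weight $1$ always satisfies $w/r\le y\le y_1$. The share of player $L$ is therefore at most $y^D$, and she pays at most $y_1/k\le\gamma^{L+1}$ for this resource. If player $L$ is absent, a light player pays at most $1/k$ for it. If player $L$ is present, a light player pays at least
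\[
\frac{y_1^{1-D}}{k}\cdot\frac{(y+w)^D-y^D}{y}\ \ge\ \frac{(\Lambda-1)(w/r)^D}{k\,y_1^{D}}\ \ge\ \frac{(\Lambda-1)(1+\delta)^{-D}}{k},
\]
where we use that $(y+w)^D-y^D$ is increasing in $y$.

Suppose that there is a $\rho$-PNE. A light player on the side of player $L$ would pay at most $(1+\gamma)/k$ after switching, which is a $\rho$-move by~\eqref{eq:gain}. So all light players are opposite to player $L$, and we regard them as the predecessor of player $1$. A player $j\in\{1,\dots,L\}$ on the side of her predecessor pays at least $(\Lambda-1)\gamma^j$ and would pay at most $\gamma^j+\gamma^{j+1}$ after switching. By~\eqref{eq:gain} she must be opposite to her predecessor. The side thus changes $L+1$ times around the ring, which is impossible because $L+1$ is odd.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:stable}]
For the joint cost $x^k$, let $\phi(S)=f^k/(\sigma+M)$ in the notation of~\eqref{eq:method}, and let $\phi(\emptyset)=0$. Consider a user $j$ of weight $w$ and write $x=x_j$ and $m=m_j$. Her share is $\chi=(\sigma x+m)\phi(S)$. We claim that
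\begin{equation}\label{eq:marginal}
\frac{\sigma m}{\sigma+1}\cdot\phi(S)\ \le\ \phi(S)-\phi(S-w)\ \le\ (x+m)\cdot\phi(S).
\end{equation}
This is clear if she is the only user, since then $x=m=1$. Otherwise let $M'$ be the value of $M$ for $S-w$, so that
\[
\frac{\phi(S-w)}{\phi(S)}=(1-m)\cdot\frac{\sigma+M}{\sigma+M'} .
\]
When she leaves, every other fraction $x_i$ is divided by $1-x$. The function $t\mapsto1-(1-t)^k$ is increasing and concave on $[0,1]$ and vanishes at $0$. Hence $M-m\le M'\le M/(1-x)$. Moreover $m_i\ge x_i$ for all $i$, so $M\ge1$. It follows that
\[
(\sigma+M)\left(1-\frac{m}{\sigma+1}\right)\le\sigma+M'\le\frac{\sigma+M}{1-x},
\]
and therefore
\[
1-x-m\le(1-m)(1-x)\le\frac{\phi(S-w)}{\phi(S)}\le\frac{1-m}{1-\frac{m}{\sigma+1}}\le1-\frac{\sigma m}{\sigma+1}.
\]
This proves~\eqref{eq:marginal}. Since $x+m\le\sigma x+m\le(\sigma+1)m$, we obtain
\[
\frac{\sigma}{(\sigma+1)^2}\cdot\chi\ \le\ \phi(S)-\phi(S-w)\ \le\ \chi .
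\]
These inequalities extend linearly to polynomials with non-negative coefficients. As $(\sigma+1)^2/\sigma\le\sigma+3$, the marginal values of $(\sigma+3)\phi$ lie between $\chi$ and $(\sigma+3)\chi$. By Proposition~\ref{prop:potential}, applied with a single block and $\omega\equiv1$, they are the Shapley values of a ground function.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:smooth}]
Let $\Lambda=\sigma/3>1$ and define $r>0$ by $(1+r)^D=\Lambda$. The number $t=\ln(\Lambda)/D$ satisfies $t\le\ln(D)/D\le1/e$, so $t\le r=e^t-1\le\frac54t$. With $\Lambda\le D/(3\ln D)$ this gives
\begin{equation}\label{eq:mu}
r\Lambda+\frac{\Lambda}{\sigma}\le\frac5{12}+\frac13=\frac34 .
\end{equation}

Let $P$ and $P^*$ be two states. Consider a resource $e$ and a monomial $x^k$ of its joint cost, where $1\le k\le D$. Write $f=f_e(P)$ and $g=f_e(P^*)$. By~\eqref{eq:method} and convexity, a player of weight $w$ who meets other users of total weight at most $f$ has a share of at most
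\[
w(f+w)^{k-1}+\frac{(f+w)^k-f^k}{\sigma}.
\]
We sum this over the players who use $e$ in $P^*$. By convexity the sum is at most
\[
g(f+g)^{k-1}+\frac{(f+g)^k-f^k}{\sigma}.
\]
If $g\le rf$, this is at most $\frac34f^k$ by~\eqref{eq:mu}. If $g>rf$, it is at most $2(f+g)^k\le2(1+1/r)^Dg^k=2\Lambda r^{-D}g^k$. Summing over all monomials and resources yields
\[
\sum_{i\in N}X_i(P_{-i},P_i^*)\le\frac34\,SC(P)+2\Lambda r^{-D}SC(P^*).
\]
If $P$ is an equilibrium, the left-hand side is at least $SC(P)$. Hence $SC(P)\le8\Lambda r^{-D}SC(P^*)$, and $r\ge\ln(\Lambda)/D$ gives the bound.
\end{proof}

\end{document}
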